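\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\form}{\mathscr{E}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Second eigenfunctions of nonlocal operators]{Nodal sets and symmetry of second eigenfunctions of nonlocal operators in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is $\alpha_0<2$ such that, for $\alpha\in(\alpha_0,2)$, Payne's nodal line conjecture holds for $(-\Delta)^{\alpha/2}$ in every bounded convex planar domain. In the same range, second eigenfunctions are antisymmetric whenever the convex domain is centrally symmetric. For all $\alpha\in(0,2)$ and in every dimension $d\ge2$, we prove the nodal conjecture in convex domains of large eccentricity. Two examples mark the limits of antisymmetry. For every $\alpha\in(0,2)$ it fails in a domain which is symmetric and convex in both coordinate directions. For a complete Bernstein function of $-\Delta$ arbitrarily close to $(-\Delta)^{\alpha/2}$, any prescribed number of the lowest eigenfunctions in a suitable rhombus are symmetric.
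\end{abstract}

\maketitle

\section{Introduction}

Let $D\subseteq\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\psi$ be an unbounded complete Bernstein function. We write $\lambda_1<\lambda_2\le\dots$ for the eigenvalues of $\psi(-\Delta)$ in $D$ with zero exterior condition, and we call eigenfunctions with eigenvalue $\lambda_2$ \emph{second eigenfunctions}. Our main interest is in $\psi(s)=s^{\alpha/2}$, $\alpha\in(0,2)$. We say that $u$ \emph{changes sign at the boundary} if it takes both signs in every neighbourhood of $\partial D$. For convex $D$, this implies that the closure of the nodal set of $u$ meets $\partial D$.

Payne conjectured that the nodal line of a second eigenfunction of $-\Delta$ reaches the boundary. He proved this in~\cite{payne} for planar domains which are symmetric and convex in one direction. Combined with Courant's theorem, his result shows that in a smooth domain which is symmetric and convex in both coordinate directions, no second eigenfunction is even in both variables. Jerison~\cite{jerison:1,jerison:2} proved the conjecture for long convex domains, and Melas~\cite{melas} and Alessandrini~\cite{alessandrini} for all convex planar domains.

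The study of such geometric questions for $(-\Delta)^{\alpha/2}$ was initiated by Bañuelos and Kulczycki~\cite{bk:1}. In symmetric convex domains, the lowest antisymmetric eigenvalue~\cite{bk:2} and $\lambda_2$~\cite{bk:3,dk} had to be estimated separately, because they were not known to be equal. Antisymmetry of second eigenfunctions in a ball was proved in~\cite{bbdg,fftw}, and Kwaśnicki and Wszoła~\cite{kw} extended it to complete Bernstein functions using Dirichlet--Neumann bracketing. Bobkov and Kolonitskii~\cite{bko} proved the fractional nodal conjecture in Steiner symmetric domains. Our main result needs no symmetry for the nodal conjecture, and it extends antisymmetry from the disc to all centrally symmetric convex planar domains.

\begin{theorem}[nodal line theorem and antisymmetry]
\label{thm:main}
There is an absolute constant $\alpha_0<2$ with the following property. Let $\alpha\in(\alpha_0,2)$, let $D\subseteq\R^2$ be a bounded convex domain, and let $u$ be a second eigenfunction of $(-\Delta)^{\alpha/2}$ in $D$. Then:
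\begin{enumerate}[label=\textup{(\alph*)}]
\item $u$ changes sign at the boundary;
\item if $D=-D$, then $u(-z)=-u(z)$.
\end{enumerate}
\end{theorem}

In particular, if $D$ is also symmetric in both axes, then $\lambda_2$ has an eigenfunction which is odd in one variable and even in the other. For the remaining orders we have a counterpart of Jerison's theorem.

\begin{theorem}[nodal sets for all orders]
\label{thm:long}
Let $d\ge2$ and $\alpha\in(0,2)$. There is $c=c(d,\alpha)>0$ such that, in every bounded convex domain $D\subseteq\R^d$, each eigenfunction of $(-\Delta)^{\alpha/2}$ with eigenvalue in $(\lambda_1,(1+c)\lambda_1)$ changes sign at the boundary. This interval contains $\lambda_2,\dots,\lambda_n$ whenever the ratio of the diameter of $D$ to its inradius exceeds a constant depending only on $d$, $\alpha$ and $n$.
\end{theorem}

The content of Theorem~\ref{thm:main} is that $\alpha_0$ does not depend on $D$. This is not a formal consequence of the case $\alpha=2$: in Payne's class of domains, no such $\alpha_0$ exists for antisymmetry.

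\begin{theorem}[convexity in coordinate directions is not enough]
\label{thm:cross}
Let $\alpha\in(0,2)$. If $\eps>0$ is small enough and $L>L_0(\alpha,\eps)$, then every second eigenfunction of $(-\Delta)^{\alpha/2}$ in
\begin{equation}\label{eq:cross}
 D_L=\bigl((-L,L)\times(-1,1)\bigr)\cup\bigl((-1,1)\times(-1-\eps,1+\eps)\bigr)
\end{equation}
is even in both variables.
\end{theorem}

Our last result shows that, unlike in the ball, antisymmetry in convex domains cannot be proved for all complete Bernstein functions.

\begin{theorem}[operator monotonicity is not enough]
\label{thm:rhombus}
Let $\alpha\in(0,2)$ and $\eps>0$. There is a complete Bernstein function $\psi$ with $s^{\alpha/2}\le\psi(s)\le s^{\alpha/2}+\eps$ which has the following property. For every $N$ there is a rhombus, symmetric in both axes, in which all eigenfunctions of $\psi(-\Delta)$ with eigenvalues $\lambda_1,\dots,\lambda_N$ are even in both variables.
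\end{theorem}

\begin{remark}
We do not settle the two problems in full. The constant $\alpha_0$ comes from a compactness argument and is not explicit, and we do not know whether Theorem~\ref{thm:main} holds with $\alpha_0=0$. By Theorem~\ref{thm:long}, for each $\alpha$ the nodal problem remains open only for a compact family of shapes.
\end{remark}

\begin{remark}
The reduction of a thin domain to a one-dimensional Schrödinger operator is classical for the Laplacian; see~\cite{fs}. For a fixed $\alpha<2$ it was recently carried out by Chen~\cite{chen}, who used it to study spectral gaps. Lemma~\ref{lem:thin} follows the same scheme, but we need $\alpha\to2$ simultaneously, so we give a proof. The trial function in Step~3 of the proof of Theorem~\ref{thm:cross} is a standard one in the theory of waveguides; see~\cite{gj}.
\end{remark}

\section{Preliminaries}

All functions are real-valued, $\hat u$ is the unitary Fourier transform, $\|\cdot\|$ is the $L^2$ norm, and $u^\pm=\max\{\pm u,0\}$. Points of $\R^2$ are written as $z=(x,y)$. The positive constants $C$ and $c$ may change from line to line.

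\subsection{Quadratic forms}

The operator $\psi(-\Delta)$ in $D$ is defined by the form $\int\psi(|\xi|^2)|\hat u(\xi)|^2d\xi$, restricted to functions vanishing almost everywhere outside $D$. We call such a function \emph{admissible} if the integral is finite. For the symbols used below, this means that $u\in H^{\alpha/2}(\R^d)$, and $C_c^\infty(D)$ is a core. If $D$ is invariant under a reflection in a line or a point, then the even and odd parts of an eigenfunction belong to the same eigenspace.

We write $T=(-\Delta)^{\alpha/2}$, and $\form$ for its form. For $\alpha<2$,
\[
 \form(u,v)=\frac12\iint(u(z)-u(z'))(v(z)-v(z'))\nu(z-z')\,dz\,dz',\qquad \nu(z)=c_{d,\alpha}|z|^{-d-\alpha},
\]
and $c_{d,\alpha}\to0$ as $\alpha\to2$. In particular,
\begin{equation}\label{eq:disjoint}
 \form(u,v)=-\iint u(z)v(z')\nu(z-z')\,dz\,dz'\qquad\text{if } uv=0 .
\end{equation}

\subsection{The stable process}

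We refer to~\cite{bbkrsv} for the facts in this subsection. Let $X_t$ be the process generated by $-T$, and let $p_t$ be its transition density. Then $p_1(z)\le C(1+|z|)^{-d-\alpha}$. For an open set $\Omega$, let $\tau_\Omega$ be the exit time and $G_\Omega$ the Green function; both increase with $\Omega$.

An eigenfunction $u$ with eigenvalue $\lambda$ is bounded and continuous in $D$, and it satisfies $u(z)=e^{\lambda t}\ex_z[u(X_t);t<\tau_D]$. Hence
\begin{equation}\label{eq:heat}
 u^\pm\le e^{\lambda t}p_t*u^\pm ,
\end{equation}
and, by the strong Markov property, for open $\Omega\subseteq D$,
\begin{equation}\label{eq:green}
 u(z)=\ex_zu(X_{\tau_\Omega})+\lambda\int G_\Omega(z,z')u(z')\,dz',\qquad z\in\Omega .
\end{equation}
If $\Omega$ is a slab of width $w$ and $z\in\Omega$ is at distance $\delta$ from one of its faces, then
\begin{equation}\label{eq:slab}
 \ex_z\tau_\Omega=\frac{(\delta(w-\delta))^{\alpha/2}}{\Gamma(1+\alpha)} .
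\end{equation}
For $B=B(0,r)$ and $R=(r^2-|z|^2)(r^2-|z'|^2)/(r^2|z-z'|^2)$, Riesz's formula reads
\begin{equation}\label{eq:riesz}
 G_B(z,z')=\frac{\Gamma(d/2)\,|z-z'|^{\alpha-d}}{2^\alpha\pi^{d/2}\Gamma(\alpha/2)^2}\int_0^R\frac{s^{\alpha/2-1}}{(1+s)^{d/2}}\,ds .
\end{equation}

\subsection{The interval}

Let $\Lambda<\Lambda'$ be the first two eigenvalues of the one-dimensional operator $T$ in $(-1,1)$, and let $\chi=\chi_\alpha$ be the positive first eigenfunction with $\|\chi\|=1$. It is even and continuous, and $\chi(y)\le C(1-|y|)^{\alpha/2}$ in $(-1,1)$. For $\alpha=2$, we have $\chi_2(y)=\cos(\pi y/2)$ in $(-1,1)$.

Suppose that the vertical sections of $D\subseteq\R^2$ are intervals of length $2h(x)\le2$. Applying the definition of $\Lambda$ in each section, we find that admissible functions satisfy
\begin{equation}\label{eq:sections}
 \int(|\xi_2|^\alpha-\Lambda)|\hat u|^2\ge\Lambda\int(h^{-\alpha}-1)u^2\ge\alpha\Lambda\int(1-h)u^2 .
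\end{equation}

We also need the following identity of distributions on $\R$, for $\alpha<2$:
\begin{equation}\label{eq:chi}
 T\chi=\Lambda\chi-\sigma,\qquad 0\le\sigma(y)\le C(|y|-1)^{-\alpha/2}\,\mathbf 1_{\{|y|>1\}} .
\end{equation}
Away from $\pm1$ it holds with $\sigma(y)=c_{1,\alpha}\int\chi(y')|y-y'|^{-1-\alpha}dy'$ for $|y|>1$. To exclude a term supported at $1$, take $\theta\in C_c^\infty(\R)$ and $\theta_\delta(y)=\theta((y-1)/\delta)$. Then $|T\theta_\delta(y)|\le C\delta(\delta+|y-1|)^{-1-\alpha}$, so $\int\chi T\theta_\delta$ and $\int(\Lambda\chi-\sigma)\theta_\delta$ are both $O(\delta^{1-\alpha/2})$. As $\theta$ is arbitrary, there is no such term. The same applies at $-1$.

\subsection{Convergence of eigenfunctions}

The following fact is standard. Forms are set equal to $\infty$ outside their domains.

\begin{lemma}\label{lem:conv}
Let $q_j$ and $q$ be nonnegative closed forms with discrete spectrum on closed subspaces of $L^2$. Assume that, along every subsequence:
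\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\|u_j\|=1$ and $q_j(u_j)$ is bounded, then a subsequence of $u_j$ converges in $L^2$ to some $u$, and $q(u)\le\liminf q_j(u_j)$ along this subsequence;
\item there are linear maps $R_j$ on a core of $q$ such that $R_ju\to u$ in $L^2$ and $\limsup q_j(R_ju)\le q(u)$.
\end{enumerate}
Then the $n$th eigenvalue of $q_j$ converges to the $n$th eigenvalue $\mu_n$ of $q$. Every sequence of corresponding normalised eigenfunctions has a subsequence converging in $L^2$ to an eigenfunction of $q$ with eigenvalue $\mu_n$.
\end{lemma}

\begin{proof}
On a finite-dimensional subspace of the core, the forms $q_j\circ R_j$ are bounded, and their limit points do not exceed $q$. By the Courant--Fischer formula, the eigenvalues $\mu_{k,j}$ of $q_j$ satisfy $\limsup\mu_{k,j}\le\mu_k$. By~(i), along a subsequence, the first $n$ orthonormal eigenfunctions of $q_j$ converge to orthonormal functions $v_1,\dots,v_n$ with $q(v_k)\le\liminf\mu_{k,j}\le\mu_k$. By induction on $k$, equality holds and $v_k$ is an eigenfunction of $q$.
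\end{proof}

Let $\alpha_j\to2$, and let convex domains $D_j$ converge in the Hausdorff metric to a bounded convex domain $D$. The lemma applies to the forms of $(-\Delta)^{\alpha_j/2}$ in $D_j$ and of $-\Delta$ in $D$: condition~(i) follows from Rellich's theorem and Fatou's lemma, and~(ii) holds with $R_ju=u$ on $C_c^\infty(D)$. In particular, $\Lambda\to\pi^2/4$ and $\chi_\alpha\to\chi_2$ in $L^2$ as $\alpha\to2$.

\section{Sign changes at the boundary}

Hopf's lemma is not available for sign-changing solutions of nonlocal equations. The following inequality takes its place.

\begin{lemma}\label{lem:boundary}
Let $0<\alpha_1\le\alpha<2$, let $D\subseteq\R^d$ be a bounded convex domain, and let $u$ be an eigenfunction with eigenvalue $\lambda$ which is nonnegative near $\partial D$. If $p\in D$ and $0<\rho\le\dist(p,\partial D)\le r$, then
\begin{equation}\label{eq:boundary}
 \lambda\int_{B(p,\rho/2)}u^-\le C\biggl((1+\lambda)\sup_{|z-p|\le3r}u^+(z)+\int_{|z-p|>3r}u^+(z)\nu(z-p)\,dz\biggr),
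\end{equation}
where $C$ depends only on $d$, $\alpha_1$, $\rho$ and $r$.
\end{lemma}

\begin{proof}
Denote the expression in large brackets by $A$. Let $\Omega=D\cap B(p,2r)$, $\tau=\tau_\Omega$ and $z\in D\cap B(p,r)$. Choose $\theta\in C_c^\infty(B(p,2r))$ with $0\le\theta\le1$ and $\theta=1$ in $B(p,r)$. Since $\|T\theta\|_\infty$ is bounded uniformly in $\alpha$, Dynkin's formula gives
\[
 \mathbb P_z(X_\tau\notin B(p,2r))\le1-\ex_z\theta(X_\tau)\le C\,\ex_z\tau .
\]
If $z'\in\Omega$ and $|z''-p|>3r$, then $\nu(z''-z')\le3^{d+2}\nu(z''-p)$. By the Ikeda--Watanabe formula,
\[
 \ex_z[u^+(X_\tau);|X_\tau-p|>3r]\le C\,\ex_z\tau\int_{|z''-p|>3r}u^+(z'')\nu(z''-p)\,dz'' .
\]
Finally, if $X_\tau\in B(p,2r)$, then $X_\tau\notin D$ and $u(X_\tau)=0$. Thus,~\eqref{eq:green} yields
\begin{equation}\label{eq:upper}
 u(z)\le CA\,\ex_z\tau-\lambda\int G_\Omega(z,z')u^-(z')\,dz' .
\end{equation}

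The ball $B=B(p,\dist(p,\partial D))$ is contained in $\Omega$ and touches $\partial D$ at a point $z_0$. Let $z$ be the point of the segment $[p,z_0]$ at a small distance $\delta$ from $z_0$. By convexity, $\Omega$ lies in a slab of width $4r$, one face of which is tangent to $B$ at $z_0$. Hence $\ex_z\tau\le C\delta^{\alpha/2}$, by~\eqref{eq:slab}. By~\eqref{eq:riesz}, $G_\Omega(z,z')\ge G_B(z,z')\ge c\delta^{\alpha/2}$ for $z'\in B(p,\rho/2)$. For small $\delta$ we have $u(z)\ge0$, and so~\eqref{eq:upper} implies~\eqref{eq:boundary}.
\end{proof}

Thus, if the positive part of $u$ surrounds the negative part, the two must interact strongly. On the other hand, their interaction is bounded by $\lambda-\lambda_1$.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
By scaling, we may assume that $D$ has inradius $1$. Write $\delta(z)=\dist(z,\partial D)$. For $z\in D$, the complement of $D$ contains a half-space at distance $\delta(z)$ from $z$, so admissible functions satisfy
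\begin{equation}\label{eq:hardy}
 \form(w)\ge c\int w^2\delta^{-\alpha} .
\end{equation}
Together with domain monotonicity, this gives $c\le\lambda_1\le C$.

Let $u$ be an eigenfunction with eigenvalue $\lambda\in(\lambda_1,2\lambda_1)$ which is nonnegative near $\partial D$. We need to show that $\lambda-\lambda_1\ge c$. Since $u$ is orthogonal to the positive first eigenfunction, $w=u^-$ is nonzero. Testing the equation with $w$ and using~\eqref{eq:disjoint}, we get
\[
 \form(w)+I=\lambda\|w\|^2,\qquad I=\iint w(p)u^+(z)\nu(z-p)\,dz\,dp .
\]
Therefore $\form(w)\le C\|w\|^2$ and $I\le(\lambda-\lambda_1)\|w\|^2$.

Let $\bar w(p)$ be the mean of $w$ over $B(p,\rho/2)$. Plancherel's theorem gives $\|w-\bar w\|^2\le C\rho^\alpha\|w\|^2$, and~\eqref{eq:hardy} gives $\int_{\{\delta<\rho\}}w^2\le C\rho^\alpha\|w\|^2$. Hence we can fix $\rho=\rho(d,\alpha)$ so that
\[
 \int_{\{\delta\ge\rho\}}w\bar w\ge\tfrac12\|w\|^2 .
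\]
If $p\in D$ and $\delta(p)\ge\rho$, then Lemma~\ref{lem:boundary} with $r=1$ and~\eqref{eq:heat} with $t=1$ show that
\[
 \bar w(p)\le C\int u^+(z)(1+|z-p|)^{-d-\alpha}dz\le C\int u^+(z)\nu(z-p)\,dz .
\]
It follows that $\|w\|^2\le CI\le C(\lambda-\lambda_1)\|w\|^2$, which proves the first assertion.

For the second one, let $L=\diam D$, and place $D$ so that $0$ and $Le_1$ are in its closure. Fix $\eps\in(0,1)$ and let $R=\eps L$. Then $(1-\eps)D+te_1\subseteq D$ for $t\in[0,R]$. Let $\ph$ be the normalised first eigenfunction in $(1-\eps)D$, and set
\[
 v(z)=\biggl(\frac1R\int_0^R\ph(z-te_1)^2dt\biggr)^{1/2} .
\]
Let $P(z)$ be an $R$-periodic trigonometric polynomial in $z_1$, of degree at most $n$ and with mean square $1$. Then $\|Pv\|=1$, and $|P(z)-P(z')|\le C_n\min\{1,|z-z'|/R\}$. We have
\[
 |(Pv)(z)-(Pv)(z')|\le|P(z)|\,|v(z)-v(z')|+v(z')|P(z)-P(z')| ,
\]
and $|v(z)-v(z')|^2$ is at most the mean of $|\ph(z-te_1)-\ph(z'-te_1)|^2$ over $t\in[0,R]$. Integrating against $\nu$, we obtain $\form(Pv)^{1/2}\le\form(\ph)^{1/2}+C_nR^{-\alpha/2}$. By the Courant--Fischer formula,
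\[
 \lambda_n^{1/2}\le(1-\eps)^{-\alpha/2}\lambda_1^{1/2}+C_n(\eps L)^{-\alpha/2} .
\]
It remains to choose $\eps$ small, and then $L$ large.
\end{proof}

For orders close to $2$, we use Lemma~\ref{lem:boundary} in the following form. Let $\omega(z)=(1+|z|)^{-1}$.

\begin{lemma}\label{lem:sign}
Let $\alpha_j<2$, $\alpha_j\to2$, and let $u_j$ be an eigenfunction of $(-\Delta)^{\alpha_j/2}$ in a bounded convex domain $D_j\subseteq\R^2$ which is nonnegative near $\partial D_j$. Suppose that the eigenvalues have a finite positive limit, and that $\omega u_j\to\omega u$ in $L^2$, where $u$ is bounded and continuous. If $p\in D_j$ and $0<\rho\le\dist(p,\partial D_j)\le r$ for large $j$, and $u\le0$ in $B(p,4r)$, then $u(p)=0$.
\end{lemma}

\begin{proof}
It suffices to show that the right-hand side of~\eqref{eq:boundary} for $u_j$ tends to zero, for then $u^-=0$ in $B(p,\rho/2)$. By the Cauchy--Schwarz inequality, the integral there is at most $Cc_{2,\alpha_j}\|\omega u_j\|$, which tends to zero.

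To handle the supremum, fix $t>0$, and let $k_t$ be the heat kernel of $\Delta$. The functions $\exp(-t|\xi|^{\alpha_j})$ converge to $\exp(-t|\xi|^2)$ in $H^1(\R^2)$, so $p_t/\omega\to k_t/\omega$ in $L^2$. Hence $p_t*u_j^+\to k_t*u^+$ locally uniformly. By~\eqref{eq:heat},
\[
 \limsup_{j\to\infty}\sup_{|z-p|\le3r}u_j^+(z)\le e^{Ct}\sup_{|z-p|\le3r}k_t*u^+(z) .
\]
The right-hand side tends to zero as $t\to0$, because $u^+$ is bounded and vanishes in $B(p,4r)$.
\end{proof}

\section{Orders close to two}

Let $D\subseteq\R^2$ be a bounded convex domain. After a similarity, its minimal width is $2$, and $D\subseteq\R\times(-1,1)$. The difference body $\overline D-\overline D$ then contains the disc of radius $2$, and so it contains $(0,2)$. Thus $\overline D$ has a vertical chord of length $2$, which we place at $x=0$. We call such a domain \emph{normalised}, and we write
\[
 \overline D=\{(x,y):a\le x\le b,\ |y-m(x)|\le h(x)\} .
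\]
The functions $1-h\pm m$ are convex and nonnegative, and they vanish at $0$. Their derivatives therefore have the sign of $x$, and
\begin{equation}\label{eq:midline}
 |m|\le1-h,\qquad|m'|\le|h'|\quad\text{almost everywhere.}
\end{equation}
If $D$ is centrally symmetric, then the concave function $h$ is maximal at the centre, and we take the centre as the origin.

\begin{lemma}\label{lem:thin}
Let $\alpha_j\to2$, let $D_j$ be normalised with $\diam D_j\to\infty$, and let $u_j$ be a second eigenfunction of $(-\Delta)^{\alpha_j/2}$ in $D_j$. After passing to a subsequence and multiplying $u_j$ by positive constants, there are $\ell_j\to\infty$, an open interval $J$, and a bounded continuous function $f$ on $\R$ vanishing outside $J$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lambda_2\to\pi^2/4$, and $h_j(\ell_jt)\to1$ locally uniformly in $J$;
\item $u_j(\ell_jt,y)\to f(t)\chi_2(y)$ in $L^2(\R^2)$;
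\item $f$ takes both signs and has exactly two nodal intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
We assume that $\alpha_j\ge3/2$, and we often omit the index $j$.

\emph{Step 1. The limiting potential.} The length of $\{x\in[a,b]:1-h(x)\le\ell^{-2}\}$ is a positive, continuous and nonincreasing function of $\ell>0$. Choose $\ell$ so that this length is equal to $\ell$. By concavity of $h$, it is at least $\min\{1,\ell^{-2}\}(b-a)$, and so $\ell\to\infty$. Set $W_j(t)=\ell^2(1-h(\ell t))$ when $\ell t\in[a,b]$, and $W_j(t)=\infty$ otherwise. Then $W_j$ is convex and nonnegative, $W_j(0)=0$, and $\{W_j\le1\}$ is an interval of length $1$. Consequently, $W_j(t)\ge|t|$ for $|t|>1$.

Pass to a subsequence such that these intervals converge, and $W_j(t)$ converges in $[0,\infty]$ for each rational $t$. Let $J$ be the interior of the convex hull of those rationals for which the limit is finite; it is nonempty. By convexity, $W_j$ converges locally uniformly in $J$ to a finite convex function $W$, the derivatives $W_j'$ are locally uniformly bounded in $J$, and $W_j\to\infty$ outside $\overline J$. Define
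\[
 q(f\otimes\chi_2)=\int_J\Bigl(f'^2+\frac{\pi^2}2Wf^2\Bigr),\qquad f\in H_0^1(J) .
\]
This form has discrete spectrum. The functions $f\in C_c^\infty(J)$ give a core, as one sees by mollifying $(f-\eps)^+-(f+\eps)^-$.

For $u$ admissible in $D_j$ and $U(t,y)=u(\ell t,y)$, let $q_j(U)=A_j(U)+B_j(U)$, where
\[
 A_j(U)=\int a_j|\hat U|^2,\qquad B_j(U)=\ell^2\int(|\xi_2|^\alpha-\Lambda)|\hat U|^2 ,
\]
and $a_j(\xi)=\ell^2((\xi_1^2/\ell^2+\xi_2^2)^{\alpha/2}-|\xi_2|^\alpha)$. The eigenvalues of $q_j$ are $\ell^2(\lambda_n-\Lambda)$. The function $a_j$ increases with $|\xi_1|$, and
\begin{equation}\label{eq:symbol}
 \tfrac\alpha2\xi_1^2(\xi_1^2/\ell^2+\xi_2^2)^{\alpha/2-1}\le a_j(\xi)\le\tfrac\alpha2\xi_1^2|\xi_2|^{\alpha-2} .
\end{equation}
By~\eqref{eq:sections}, $B_j(U)\ge\alpha\Lambda\int W_jU^2$. We now verify the assumptions of Lemma~\ref{lem:conv}.

\emph{Step 2. Condition}~(i). Let $\|U_j\|=1$ and $q_j(U_j)\le C$. Then
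\begin{equation}\label{eq:apriori}
 \int W_jU_j^2\le C,\qquad\int|\xi_2|^\alpha|\hat U_j|^2\le\Lambda+C\ell^{-2} .
\end{equation}
If $|\xi_2|\le R$, $|\xi_1|\ge R'$ and $\ell\ge R'$, then $a_j(\xi)\ge\frac34R'^2(1+R^2)^{-1/4}$. It follows that both $U_j^2$ and $|\hat U_j|^2$ are tight. By the Kolmogorov--Riesz theorem, a subsequence of $U_j$ converges in $L^2$ to some $U$.

By~\eqref{eq:apriori} and Fatou's lemma, $\|\partial_yU\|^2\le\pi^2/4$. Since $\|U\|=1$ and $U$ vanishes for $|y|>1$, we have $U=f\otimes\chi_2$ for some $f$. By~\eqref{eq:symbol}, $a_j\to\xi_1^2$ almost everywhere. Fatou's lemma now shows that $\int f'^2\le\liminf A_j(U_j)$, that $f=0$ outside $\overline J$, and that $\frac{\pi^2}2\int_JWf^2\le\liminf B_j(U_j)$.

\emph{Step 3. Condition}~(ii). Let $f\in C_c^\infty(J)$, $H(t)=h(\ell t)$ and $M(t)=m(\ell t)$, and put
\[
 U_j(t,y)=f(t)H(t)^{-1/2}\chi\Bigl(\frac{y-M(t)}{H(t)}\Bigr) .
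\]
By Step~1 and~\eqref{eq:midline}, the functions $1-H$, $H'$, $M$ and $M'$ are $O(\ell^{-2})$ on the support of $f$. Thus $U_j\to f\otimes\chi_2$ in $L^2$, and
\[
 B_j(U_j)=\ell^2\Lambda\int(H^{-\alpha}-1)f^2\to\frac{\pi^2}2\int Wf^2 .
\]
The Fourier transform of $U_j$ in $y$ is $V_j(t,\eta)=fH^{1/2}e^{-i\eta M}\hat\chi(H\eta)$, and
\[
 |\partial_tV_j|\le|f'|H^{1/2}|\hat\chi(H\eta)|+C\ell^{-2}|f|\bigl((1+|\eta|)|\hat\chi(H\eta)|+|\eta|\,|\hat\chi'(H\eta)|\bigr) .
\]
The functions $\hat\chi$ are uniformly bounded and converge in $L^2$, so $\int|\eta|^{\alpha-2}|\hat\chi|^2\to1$. Furthermore, $\int|\eta|^\alpha|\hat\chi|^2=\Lambda$. The integral $\int|\eta|^\alpha|\hat\chi'|^2$ is bounded too, because multiplication by a fixed test function equal to $y$ in $[-1,1]$ is bounded on $H^{\alpha/2}(\R)$ uniformly in $\alpha$. By~\eqref{eq:symbol},
\[
 \limsup A_j(U_j)\le\limsup\iint|\eta|^{\alpha-2}|\partial_tV_j|^2\,d\eta\,dt\le\int f'^2 .
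\]

Lemma~\ref{lem:conv} now gives~(a) and~(b), with $f$ a second Dirichlet eigenfunction of $-d^2/dt^2+\frac{\pi^2}2W$ in $J$. This function is orthogonal to the positive first eigenfunction, and it has at most two nodal intervals by Courant's theorem. This proves~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem is false. Then there are $\alpha_j\to2$, normalised domains $D_j$ and second eigenfunctions $u_j$ such that one of the following holds for all $j$:
\begin{enumerate}[label=(\Alph*)]
\item $u_j\ge0$ near $\partial D_j$;
\item $D_j=-D_j$ and $u_j(-z)=u_j(z)$.
\end{enumerate}
In~(B) we have replaced the eigenfunction by its even part. Passing to a subsequence, we may assume that $\diam D_j$ is bounded or tends to infinity.

\emph{Bounded diameters.} By Blaschke's selection theorem and Lemma~\ref{lem:conv}, we may assume that $D_j$ converges to a convex domain $D$ of minimal width $2$, and that $u_j$ converges in $L^2$ to a second eigenfunction $u$ of $-\Delta$ in $D$. Alessandrini's theorem~\cite{alessandrini} states that the closure of the nodal set of $u$ meets $\partial D$ at exactly two points. Near each of the two open arcs of $\partial D$ between these points, $u$ has a constant sign. These signs are opposite. Otherwise, one nodal domain would contain a cross-cut separating the two points, while the other one is connected and accumulates at both.

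In case~(B), $u$ is even. The map $z\mapsto-z$ then exchanges the two points and the two arcs, a contradiction. In case~(A), choose $z_0\in\partial D$ and $r>0$ with $u<0$ in $D\cap B(z_0,5r)$, and a point $p\in D\cap B(z_0,r/2)$. Lemma~\ref{lem:sign} gives $u(p)=0$, again a contradiction.

\emph{Unbounded diameters.} Apply Lemma~\ref{lem:thin}. In case~(B), $f$ is even and takes both signs, so it has at least three nodal intervals, which is impossible.

In case~(A), let $I\subseteq J$ be a compact interval of positive length on which $f<0$. The function $e_j(x,y)=u_j(x,y)-f(x/\ell_j)\chi_2(y)$ satisfies $\|e_j\|^2=o(\ell_j)$. Hence
\[
 \frac1{\ell_j}\int_{\ell_jI}\biggl(\iint\frac{e_j(x,y)^2}{(1+|x-x'|)^2}\,dx\,dy\biggr)dx'\le\frac{2\|e_j\|^2}{\ell_j}\to0 .
\]
Choose $x_j\in\ell_jI$ for which the inner integral tends to zero. We may assume that $x_j/\ell_j\to t_0\in I$. Translate $D_j$ and $u_j$ by $(-x_j,0)$. Then $\omega u_j\to\omega u$ in $L^2$, where $u(x,y)=f(t_0)\chi_2(y)\le0$. By Lemma~\ref{lem:thin}(a) and~\eqref{eq:midline}, the origin lies in $D_j$ at a distance from $\partial D_j$ which tends to $1$. Lemma~\ref{lem:sign} gives $f(t_0)=u(0)=0$, a contradiction.
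\end{proof}

\section{Symmetric second eigenfunctions}

In this section $\alpha\in(0,2)$ is fixed, $H=\{x>0\}$ is the right half-plane, and $\bar z=(-x,y)$.

In the first example, the two arms of $D_L$ interact through long jumps and through the centre. The former interaction favours even functions, and we show that it is the stronger one.

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Let $\eps\in(0,1)$ and $L\ge2$, and write $Q_\mu(u)=\form(u)-\mu\|u\|^2$. Fix $\beta$ with
\[
 1+\alpha/2<\beta<\min\{2,1+\alpha\} .
\]
We have $|\xi|^\alpha-|\xi_2|^\alpha\le\min\{|\xi_1|^\alpha,\xi_1^2|\xi_2|^{\alpha-2}\}\le|\xi_1|^\beta|\xi_2|^{\alpha-\beta}$, and $|\eta|^{\alpha-\beta}|\hat\chi(\eta)|^2$ is integrable. Hence, for $g\in C_c^\infty(-1,1)$,
\begin{equation}\label{eq:slow}
 Q_\Lambda\bigl(g(x/R)\chi(y)\bigr)\le C_gR^{1-\beta} .
\end{equation}
Let $\lambda$ be the lowest eigenvalue in $D_L$ on functions odd in $x$, and let $v$ be a corresponding eigenfunction. By~\eqref{eq:slow} with an odd $g$ and $R=L$,
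\begin{equation}\label{eq:lambda}
 \lambda\le\Lambda+CL^{-\beta} .
\end{equation}
Fix also an even function $\theta\in C_c^\infty(-1,1)$ with $0\le\theta\le1$ and $\theta=1$ near $0$.

\emph{Step 1. The function $v$ is a subsolution in $H$.} For $g$ odd in $x$,
\[
 \form(g)=\iint_{H\times H}\Bigl((g(z)-g(z'))^2\bigl(\nu(z-z')-\nu(z-\bar z')\bigr)+4g(z)^2\nu(z-\bar z')\Bigr)dz\,dz' ,
\]
and both kernels are nonnegative. Thus, if $g_\pm$ is the odd extension of $g^\pm|_H$, then $\form(g_\pm)\le\form(g)$ and $\form(g_+,g_-)\le0$. Replacing $v$ by $v_++v_-$, we may assume that $v\ge0$ in $H$.

Let $\ph\in H^{\alpha/2}(\R^2)$ be odd in $x$ and nonnegative in $H$, and let $g=v-t\ph$, $t>0$. Then $g_+$ is admissible and $|g_-|\le t|\ph|$, so
\[
 -2tQ_\lambda(v,\ph)+t^2Q_\lambda(\ph)=Q_\lambda(g)\ge Q_\lambda(g_+)+Q_\lambda(g_-)\ge-\lambda t^2\|\ph\|^2 .
\]
Letting $t\to0$, we obtain $Q_\lambda(v,\ph)\le0$.

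\emph{Step 2. The function $v$ is small near the centre.} Let $S=\int|v(z)|(1+|z|)^{-2-\alpha}dz$. We claim that if $\eps$ is small enough, independently of $L$, then
\begin{equation}\label{eq:small}
 S\le C(\lambda-\Lambda)^+\|v\|_1 .
\end{equation}
Let $w(x,y)=\tanh(x)\chi(y)$. By~\eqref{eq:chi}, in the sense of distributions,
\[
 Tw=\Lambda w-\tanh(x)\sigma(y)+F ,
\]
where
\[
 F(x,y)=\frac12\iint\bigl(2\tanh x-\tanh(x+a)-\tanh(x-a)\bigr)\chi(y+b)\nu(a,b)\,da\,db .
\]
The function $F$ is continuous and odd in $x$. For $x>0$ and $a\ne0$ the expression in brackets is positive, by concavity if $|a|\le x$ and by subadditivity if $|a|>x$. For $x\ge1$ and $a\in(x,x+1)$ it is at least $2\tanh1-1>0$. Therefore, for each $\delta>0$,
\begin{equation}\label{eq:F}
 F(z)\ge c_\delta(1+|z|)^{-2-\alpha}\qquad\text{when } x\ge\delta,\ |y|\le2 .
\end{equation}

Apply Step~1 to $\ph=\theta(x/R)w$. The function $T\ph$ is locally integrable, and $v$ is bounded and compactly supported, so $\form(v,\ph)=\int vT\ph$ by mollification. As $R\to\infty$, $T\ph-Tw\to0$ uniformly on $D_L$. Thus $\int vTw\le\lambda\int vw$. Since $\sigma(y)$ vanishes in $D_L$ unless $|x|<1$ and $1<|y|<1+\eps$, we get
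\[
 \int|v|\,|F|\le C(\lambda-\Lambda)^+\|v\|_1+C\eps^{1-\alpha/2}\sup_{|x|\le1}|v| .
\]
By~\eqref{eq:heat} and~\eqref{eq:lambda}, $\sup_{|x|\le1}|v|\le CS$. In particular, the part of $S$ coming from $|x|<\delta$ is at most $S/2$ for a small fixed $\delta$, and so~\eqref{eq:F} gives $S\le C\int|v|\,|F|$. All these constants are independent of $\eps$ and $L$. Hence
\[
 S\le C(\lambda-\Lambda)^+\|v\|_1+C\eps^{1-\alpha/2}S ,
\]
and~\eqref{eq:small} follows for small $\eps$. We fix such an $\eps$, requiring also that $(1+\eps)^{-\alpha}\Lambda'>\Lambda$. Note that~\eqref{eq:small} forces $\lambda>\Lambda$.

\emph{Step 3. A state below $\Lambda$.} Let $\zeta\ge0$ be a nonzero test function supported in $(-1,1)\times(1,1+\eps)$, and let $\ph_R=\theta(x/R)\chi(y)$. By~\eqref{eq:disjoint} and~\eqref{eq:slow}, for $R\ge2$ and $t>0$,
\[
 Q_\Lambda(\ph_R+t\zeta)\le CR^{1-\beta}-ct+Ct^2 .
\]
This is negative for a small $t$ and a large $R$. By density, there is $\ph\in C_c^\infty(D_R)$ with $Q_\Lambda(\ph)=-1$. It does not depend on $L$.

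\emph{Step 4. Conclusion.} Let $L\ge R$. We have $Q_\lambda(\ph)\le-1$. Since $|T\ph(z)|\le C(1+|z|)^{-2-\alpha}$, estimates~\eqref{eq:lambda} and~\eqref{eq:small} give
\[
 |Q_\lambda(\ph,|v|)|\le CS\le CL^{-\beta}\|v\|_1 .
\]
Finally, $Q_\lambda(v)=0$, and so, by~\eqref{eq:disjoint},
\[
 Q_\lambda(|v|)=4\form(v^+,v^-)\le-cL^{-2-\alpha}\|v\|_1^2 .
\]
Because $2\beta>2+\alpha$, the matrix of $Q_\lambda$ on the pair $\ph$, $|v|$ is negative definite for large $L$. Hence $\lambda_2<\lambda$, and second eigenfunctions are even in $x$.

If $u$ is admissible and odd in $y$, then its vertical sections are orthogonal to the first eigenfunction in $(-1-\eps,1+\eps)$. Thus $\form(u)\ge(1+\eps)^{-\alpha}\Lambda'\|u\|^2$. By~\eqref{eq:lambda}, this constant exceeds $\lambda$ for large $L$, and second eigenfunctions are even in $y$ as well.
\end{proof}

In the second example, rare long jumps produce a logarithmic attraction along a thin rhombus. Odd functions satisfy a Hardy inequality for this attraction, while even ones do not.

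\begin{proof}[Proof of Theorem~\ref{thm:rhombus}]
Let $\kappa=2\alpha\Lambda/\pi$. For $L>1$, consider the rhombus $K_L=\{|x|/L+|y|<1\}$ and the complete Bernstein function
\[
 g_L(s)=\frac{\kappa Ls}{L^{-2}+s}=\kappa L-\frac\kappa L\,\frac1{L^{-2}+s} .
\]
Subtracting $(\Lambda+\kappa L)\|u\|^2$ from the form with symbol $s^{\alpha/2}+g_L(s)$ in $K_L$, we obtain
\[
 Q(u)=\form(u)-\Lambda\|u\|^2-\frac\kappa L\,G(u),\qquad G(u)=\int\frac{|\hat u(\xi)|^2}{L^{-2}+|\xi|^2}\,d\xi .
\]

\emph{Step 1. Odd functions.} Let $u$ be admissible and odd in $x$, and let $f(x)=\int|u(x,y)|\,dy$. Then
\begin{align*}
 G(u)\le\int\frac{|\hat u|^2}{|\xi|^2}&=\frac1\pi\iint_{H\times H}u(z)u(z')\log\frac{|z-\bar z'|}{|z-z'|}\,dz\,dz'\\
 &\le\frac1\pi\int_0^\infty\!\!\int_0^\infty f(x)f(x')\log\frac{x+x'}{|x-x'|}\,dx\,dx' .
\end{align*}
We use $2f(x)f(x')\le f(x)^2x/x'+f(x')^2x'/x$ and $\int_0^\infty t^{-1}\log\frac{1+t}{|1-t|}\,dt=\pi^2/2$ to get
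\[
 G(u)\le\frac\pi2\int_0^\infty xf(x)^2dx\le\frac\pi2\int|x|u^2 .
\]
By~\eqref{eq:sections} and the choice of $\kappa$, $Q(u)\ge0$.

If $u$ is odd in $y$, then $\form(u)\ge\Lambda'\|u\|^2$. Its primitive in $y$ vanishes for $|y|\ge1$, so $G(u)\le\int\xi_2^{-2}|\hat u|^2\le\|u\|^2$ by the Poincaré inequality. Hence $Q(u)\ge0$ when $L\ge\kappa/(\Lambda'-\Lambda)$.

\emph{Step 2. Even functions.} Let $f$ be a test function supported in $\{0<|t|<1/2\}$, let $h(t)=1-|t|$, and put
\[
 U(t,y)=\frac{f(t)}{h(t)}\,\chi\Bigl(\frac y{h(t)}\Bigr),\qquad u(x,y)=U(x/L,y) .
\]
Then $u$ is admissible in $K_L$. The form $G$ has kernel $(2\pi)^{-1}k(|z-z'|/L)$, where $k$ is the modified Bessel function of the second kind of order zero. Recall that $k(r)=-\log r+O(1)$ on $(0,2]$. By dominated convergence,
\begin{align*}
 \lim_{L\to\infty}\frac{Q(u)}L&=\Lambda\int\frac{h^{-\alpha}-1}h\,f^2-\frac{\kappa\|\chi\|_1^2}{2\pi}\iint k(|t-t'|)f(t)f(t')\,dt\,dt'\\
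 &\le C\int|t|f^2-c\iint k(|t-t'|)f(t)f(t')\,dt\,dt' .
\end{align*}
Take $f(t)=|t|^{-1}\Theta(A^{-1}\log(1/|t|))$, where $A$ is large and $\Theta$ ranges over a fixed $N$-dimensional subspace of $C_c^\infty(0,\infty)$. The first integral is $2A\int\Theta^2$. Since
\[
 k(|e^{-Ar}\pm e^{-Ar'}|)=A\min\{r,r'\}+O\bigl(1+\bigl|\log|r-r'|\bigr|\bigr)
\]
uniformly for $A\ge1$, the second integral is
\[
 4A^3\iint\min\{r,r'\}\Theta(r)\Theta(r')\,dr\,dr'+O(A^2)\int\Theta^2 .
\]
The kernel $\min\{r,r'\}$ is strictly positive definite. Choosing $A$ large, and then $L=L_N$ large, we find that $Q$ is negative definite on an $N$-dimensional space and that Step~1 applies. By density, there are $\eps_N>0$ and an $N$-dimensional space $E_N\subseteq C_c^\infty(K_{L_N})$ such that
\begin{equation}\label{eq:negative}
 Q(u)+\eps_N(\|u\|^2+\|\nabla u\|^2)<0\qquad\text{for } u\in E_N\setminus\{0\} .
\end{equation}

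\emph{Step 3. One symbol for all $N$.} Choose $r_1<r_2<\dots$ inductively so that $\kappa L_Nr_N^{-\alpha}\le2^{-N}\eps$ and, for all $n<N$,
\[
 \kappa L_n^3(r_n/r_N)^{2-\alpha}\le2^{-n}\eps_N,\qquad\kappa L_N(r_n/r_N)^\alpha\le2^{-N}\eps_n .
\]
Define
\[
 \psi(s)=s^{\alpha/2}+\sum_{n=1}^\infty r_n^{-\alpha}g_{L_n}(r_n^2s) .
\]
Pointwise limits of complete Bernstein functions are complete Bernstein functions~\cite{ssv}, so $\psi$ is one. Since $0\le g_L(s)\le\min\{\kappa L,\kappa L^3s\}$, we have $0\le\psi(s)-s^{\alpha/2}\le\eps$, and
\[
 r_N^\alpha\psi(s/r_N^2)=s^{\alpha/2}+g_{L_N}(s)+e_N(s),\qquad0\le e_N(s)\le\eps_N(1+s) .
\]
Consider the operator with this symbol in $K_{L_N}$. By~\eqref{eq:negative}, it has at least $N$ eigenvalues below $\Lambda+\kappa L_N$. By Step~1, none of them has an eigenfunction which is odd in $x$ or in $y$. Up to a dilation and a constant factor, this operator is $\psi(-\Delta)$ in the rhombus $r_NK_{L_N}$.
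\end{proof}

\begin{remark}
Corners play no role in these examples. The lower bounds for odd functions pass to subdomains, and the upper bounds can be realised by compactly supported test functions. Hence the domain in Theorem~\ref{thm:cross} can be replaced by a smooth one which is symmetric and convex in both coordinate directions. Likewise, the rhombi in Theorem~\ref{thm:rhombus} can be replaced by smooth, strictly convex, doubly symmetric domains.
\end{remark}

\end{document}
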